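\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wGr}{\mathrm{wGr}}
\newcommand{\wX}{\mathrm{w}X}
\newcommand{\Tw}{T_{\mathrm w}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Integral cohomology of weighted Grassmannians]{Integral cohomology and topological classification\\ of weighted Grassmannians}
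\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral cohomology ring of every weighted flag variety, and give an integral GKM description of its equivariant cohomology in even degrees, with no condition on the weights. Unlike weighted projective spaces, weighted Grassmannians often have torsion in their cohomology. For each prime $p$, we determine exactly the weights for which $p$-torsion occurs. We also prove that a weighted Grassmannian $\wGr(d,n)$ with $2\le d\le n-2$ determines its weights as a topological space, up to scaling, permutation and duality. This was conjectured by Brahma.
\end{abstract}

\maketitle

\section{Introduction}

The topology of weighted projective spaces is described by three theorems. Kawasaki \cite{Ka} computed their integral cohomology rings and showed that they have no torsion. Bahri-Franz-Ray \cite{BFR} computed their integral equivariant cohomology. Bahri-Franz-Notbohm-Ray \cite{BFNR} classified them up to homeomorphism. Our goal is to answer the same three questions for the \emph{weighted Grassmannians} of Corti-Reid \cite{CR}.

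Over $\Q$, the ordinary and equivariant cohomology rings of weighted Grassmannians were determined by Abe-Matsumura \cite{AM}. Their results were extended to weighted flag varieties by Azam-Nazir-Qureshi \cite{ANQ} and Graham-Larson \cite{GL}. Over $\Z$, the cohomology of the orbifold as a stack is accessible \cite{HM}, but it differs from that of the variety, for which only partial results have been available. Sufficient conditions for the absence of torsion are given in \cite{BNSS, BS, Br}, and Brahma \cite{Br} showed that $\wGr(2,4)$ has no torsion outside degree $3$. The integral rings are computed in \cite{BS,Br} for \emph{divisive} weights, and the integral GKM theorem of Darby-Kuroki-Song \cite{DKS} assumes that the odd cohomology vanishes. Brahma \cite{Br} also conjectured that the homeomorphism type determines the weights, up to the evident symmetries.

We now describe our results. Cohomology is singular cohomology with $\Z$-coefficients unless other coefficients are shown. Let $w_1,\dots,w_n,a$ be integers such that
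\[
w_\lambda:=a+\sum_{i\in\lambda}w_i>0\qquad\text{for all }\lambda\subset[n]:=\{1,\dots,n\}\text{ with }|\lambda|=d .
\]
The weighted Grassmannian $\wGr(d,n)$ is the quotient of the punctured affine cone over $X=\Gr(d,n)$ by $\C^\times$, acting with the weights $w_\lambda$ on the Pl\"ucker coordinates. It is also the quotient $M/S$ of the unit circle bundle $M\to X$ by the circle $S\subset\C^\times$. Any flag variety $X$ gives \emph{weighted flag varieties} $\wX=M/S$ in the same way.

In Section \ref{sec:basics}, we introduce the rings
\[
R_{m,l}:=H^*_{S/C_l}(M^{C_m}),\qquad l\mid m,
\]
where $C_m\subset S$ has order $m$. They are explicit quotients of the equivariant cohomology rings of ordinary flag varieties. Section \ref{sec:ring} assembles them. The letter $q$ denotes a prime power $p^k>1$, and $q':=p^{k-1}$.

\vspace{0.1in}
\noindent{\bf Theorem A} (Theorem \ref{thm:ring}). For every weighted flag variety there is an exact sequence
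\[
0\to H^{\ev}(\wX)\to R_{1,1}\oplus\bigoplus_qR_{q,q}\to\bigoplus_qR_{q,q'}\to H^{\od}(\wX)\to0 ,
\]
which determines $H^*(\wX)$ as a ring.
\vspace{0.1in}

In Section \ref{sec:GKM}, we treat the action of the residual torus $\Tw$ on $\wX$.

\vspace{0.1in}
\noindent{\bf Theorem B} (Theorem \ref{thm:GKM}). For every weighted flag variety, $H^{\ev}_{\Tw}(\wX)$ is the ring of tuples of integral polynomials, indexed by the fixed points, that satisfy the GKM conditions.
\vspace{0.1in}

The torsion of $H^*(\wX)$ is exactly its odd part, and we study it in Section \ref{sec:torsion}. For a Grassmannian, fix a prime $p$. For each $k\ge0$, divide $[n]$ into the classes $I_r=\{i\mid w_i\equiv r \bmod p^k\}$. We say that the level $k$ is \emph{connected} if the numbers $d_r=|\lambda\cap I_r|$ are the same for all $\lambda$ with $p^k\mid w_\lambda$. If so, and if such a $\lambda$ exists, we call $I_r$ a \emph{block} of level $k$ when $0<d_r<|I_r|$. Its \emph{shape} is $(d_r,|I_r|-d_r)$. A block of level $k$ \emph{splits} if it contains more than one block of level $k+1$.

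\vspace{0.1in}
\noindent{\bf Theorem C} (Theorem \ref{thm:torsion}). $H^*(\wGr(d,n))$ has no $p$-torsion if and only if all levels are connected, at most one block splits in all levels together, and this block, if it exists, splits into exactly two blocks with the shapes
\begin{equation}\label{eq:list}
\begin{array}{ll}
(1,i)\text{ and }(j,1), & i,j\ge1,\quad\text{or}\\
(1,1)\text{ and }(2,j), & 2\le j\le 2p-3,\quad\text{or}\\
(1,1)\text{ and }(j,2), & 2\le j\le 2p-3 .
\end{array}
\end{equation}
\vspace{0.05in}

Thus Kawasaki's theorem usually fails for $2\le d\le n-2$. There is $2$-torsion as soon as three of the $w_i$ are even and three are odd. The group $H^3$ counts solutions of subset sum problems, and there are examples whose first $p$-torsion lies in degree $4p+1$.

In Section \ref{sec:homeo}, we prove Brahma's conjecture. Normalize the weights by $\gcd(w_\lambda)=1$ and put $b_i:=w_i+a/d$, so that $w_\lambda=\sum_{i\in\lambda}b_i$.

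\vspace{0.1in}
\noindent{\bf Theorem D} (Theorem \ref{thm:homeo}). Let $2\le d\le n-2$. The spaces $\wGr(d,n)$ with normalized weights $b$ and $b'$ are homeomorphic if and only if $b'$ is a permutation of $b$ or, when $n=2d$, of the dual weights $\big(\frac1d\sum_jb_j-b_i\big)_i$. In particular, they are homeomorphic only if they are isomorphic as varieties.
\vspace{0.1in}

Brahma \cite{Br} recovered the multiset $\{w_\lambda\}$ from a homeomorphism that preserves the coordinate points. This multiset does not determine $b$ in general, as is known from the work of Selfridge-Straus \cite{SS}. The main step of our proof is a rigidity property of the relation $c(\cS)c(\cQ)=1$ between the tautological bundles of the Grassmannian.

\section{Weighted Flag Varieties and Their Isotropy Strata}\label{sec:basics}

In this section, we fix the notation and compute the rings $R_{m,l}$.

\subsection{The weighted flag variety}
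Let $G$ be $\mathrm{GL}_n(\C)$ or a complex semisimple group of adjoint type, and let $T$ be a maximal compact torus. Every root is primitive in the character lattice $T^*$. Let $X$ be a flag variety of $G$, and let $L$ be a $T$-equivariant line bundle on $X$ with ample dual. The torus $K:=T\times S^1$ acts on $L$, the second factor by scalars. For $u\in X^T$, let $\xi_u\in K^*$ be the character of the fiber $L_u$.

Let $S:=S^1$ and fix a homomorphism $(\chi,a):S\to K$. Write $w(\xi)\in\Z$ for the pullback of $\xi\in K^*$, and assume that $w_u:=w(\xi_u)>0$ for all $u$. The \emph{weighted flag variety} $\wX$ is the quotient of $L$ minus its zero section by the complexification of $S$ (see \cite{CR,GL}). This complement is the punctured cone over $X$ in $H^0(X,L^*)^*$, where all weights of $S$ are positive. Hence
\[
\wX=M/S,
\]
where $M$ is the unit circle bundle of $L$. The quotient $\Tw$ of $K$ by the image of $S$ acts on $\wX$.

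The $T$-invariant curves of $X$ form a graph on $X^T$. If $\alpha$ is a weight of $T_uX$, there is an edge from $u$ to $v=s_\alpha u$, and $\xi_u-\xi_v\in\Z\alpha$. We put
\begin{equation}\label{eq:labels}
m_{uv}:=\gcd(w_u,w(\alpha)),\qquad \alpha_{uv}:=\frac{w_u\,\alpha-w(\alpha)\,\xi_u}{m_{uv}}\in \Tw^* .
\end{equation}
For the Grassmannian, $L$ is the determinant of the tautological bundle and $\chi=(w_1,\dots,w_n)$. The edges join $\lambda$ and $\mu$ with $|\lambda\cap\mu|=d-1$, and we have $m_{\lambda\mu}=\gcd(w_\lambda,w_\mu)$ and $\alpha_{\lambda\mu}=\pm(w_\mu\xi_\lambda-w_\lambda\xi_\mu)/m_{\lambda\mu}$.

\begin{proposition}\label{prop:parity}
The group $H^{\ev}(\wX)$ is free and the group $H^{\od}(\wX)$ is finite.
\end{proposition}
\begin{proof}
The Schubert cells of $X$ give a filtration of $\wX$ by closed subsets whose successive differences are the quasi-cells $V_u/C_{w_u}$, where $V_u$ is a representation \cite{AM,GL}. Choose positive integers $a_1,\dots,a_k$ congruent modulo $w_u$ to the weights of $V_u$. Then the quasi-cell is $\P(a_1,\dots,a_k,w_u)\setminus\P(a_1,\dots,a_k)$. By \cite{Ka}, both weighted projective spaces have free cohomology in even degrees only, and the restriction is injective with finite cokernel below degree $2k$. So the compactly supported cohomology of the quasi-cell is free in even degrees and finite in odd degrees. A homomorphism from a finite group to a free group is zero, and the claim follows by induction along the filtration.
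\end{proof}

\subsection{The isotropy strata}
Let $M_m:=M^{C_m}$. It is the restriction of $M$ to the union $X_m$ of those components of $X^{C_m}$ over which $C_m$ acts trivially on $L$. Each component is a flag variety of the connected centralizer of $\chi(C_m)$. The fixed points in $X_m$ are those with $m\mid w_u$, and the invariant curves in $X_m$ are those with $m\mid m_{uv}$. The components of $X_m$ correspond to the components of this subgraph.

Let $x_l$ be the standard generator of $H^2(B(S/C_l))$, and $x:=x_1$. If $l\mid m$, then $x_m$ pulls back to $(m/l)x_l$.

\begin{lemma}\label{lem:R}
For $l\mid m$, the ring $R_{m,l}:=H^*_{S/C_l}(M_m)$ vanishes in odd degrees, and
\[
R_{m,l}=H^*_{S/C_l}(X_m)/(c_1(L))=R_{m,m}\otimes_{\Z[x_m]}\Z[x_l].
\]
\end{lemma}
\begin{proof}
The Schubert classes form a basis of $H^*_{S/C_l}(X_m)$ over $\Z[x_l]$. This gives the second description from the first, and shows that the ring injects into the equivariant cohomology of $X_m^S$. On the component of $X_m^S$ containing $u$, the class $c_1(L)$ is $(w_u/l)x_l$ plus a nilpotent element. So it is not a zero divisor, and the Gysin sequence gives the claim.
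\end{proof}

For $X=\Gr(d,n)$, let $I_r=\{i\mid w_i\equiv r\bmod m\}$ for $0\le r<m$. The components of $X_m$ are the products
\[
\prod_r\Gr(d_r,\C^{I_r})\qquad\text{with}\quad\sum_r d_r=d,\quad a+\sum_r rd_r\equiv0 \bmod m.
\]
Let $\cS_r,\cQ_r$ be the tautological bundles of the factors, twisted by the character of $S$ of weight $-r$. The factor of $R_{m,l}$ for this component is generated over $\Z[x_l]$ by their Chern classes, with the relations
\begin{equation}\label{eq:pres}
c(\cS_r)c(\cQ_r)=\prod_{i\in I_r}\Big(1+\frac{w_i-r}{l}x_l\Big),\qquad \sum_rc_1(\cS_r)+\frac{a+\sum_rrd_r}{l}\,x_l=0 .
\end{equation}
The restriction $R_{l,l}\to R_{m,l}$ is given by
\begin{equation}\label{eq:res}
c(\cS_{s})\ \longmapsto\prod_{r\equiv s\bmod l}\ \prod_{t}\Big(1+t+\frac{r-s}{l}x_l\Big),
\end{equation}
where $t$ runs over the Chern roots of $\cS_r$.

\section{The Integral Cohomology Ring}\label{sec:ring}

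In this section, we replace $M/S$ by a union of Borel constructions, in the spirit of the homology decompositions of \cite{Dw}. The point is that, for a circle, the union can be indexed by a tree.

\begin{proposition}\label{prop:MV}
Let $S$ act smoothly with finite stabilizers on any compact manifold $M$, and let $M_q:=M^{C_q}$. There is a long exact sequence of $H^{\ev}(M/S)$-modules
\[
\cdots\to H^i(M/S)\to H^i_S(M)\oplus\bigoplus_qH^i_{S/C_q}(M_q)\xrightarrow{\ \delta\ }\bigoplus_qH^i_{S/C_{q'}}(M_q)\to H^{i+1}(M/S)\to\cdots
\]
The first map consists of the pullbacks, and the $q$-component of $\delta(f)$ is the pullback of $f_{q'}$ minus the pullback of $f_q$.
\end{proposition}
\begin{proof}
Choose universal spaces $E_l$ for the groups $S/C_l$, and $S$-maps $E_{q'}\to E_q$. Take the disjoint union of $E_1\times_SM$ and all $E_q\times_SM_q$. For each $q$, attach the cylinder on $E_{q'}\times_SM_q$ along its maps to $E_{q'}\times_SM_{q'}$ and $E_q\times_SM_q$. Call the result $\mathcal Y(M)$. Our sequence is the Mayer-Vietoris sequence of $\mathcal Y(M)$, once we know that the projection $\mathcal Y(M)\to M/S$ is a homology isomorphism.

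The manifold $M$ is a finite $S$-CW complex \cite{Il}. Attaching $D^i\times S/C_m$ to $M$ amounts to attaching $D^i$ to $M/S$ and $D^i\times\mathcal Y(S/C_m)$ to $\mathcal Y(M)$. So it suffices to show that $\mathcal Y(S/C_m)$ is acyclic. This space is the union along $BC_m$ of one branch for each prime $p$, namely the mapping telescope of
\[
BC_m\to B(C_m/C_p)\to\cdots\to B(C_m/C_{p^v}),
\]
where $p^v$ is the $p$-part of $m$. Fix a prime $\ell$. For $p\ne\ell$, the inclusion of $BC_m$ into the branch of $p$ is an isomorphism on $\Z_{(\ell)}$-homology. The branch of $\ell$ retracts onto the classifying space of a group of order prime to $\ell$. Thus $\mathcal Y(S/C_m)$ is $\Z_{(\ell)}$-acyclic for every $\ell$.
\end{proof}

\begin{theorem}\label{thm:ring}
Let $\wX$ be a weighted flag variety, and let
\[
\delta:R_{1,1}\oplus\bigoplus_qR_{q,q}\to\bigoplus_qR_{q,q'},\qquad \delta(f)_q=f_{q'}-f_q .
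\]
Then $H^{\ev}(\wX)$ is the ring $\ker\delta$, and $H^{2j+1}(\wX)$ is the part of $\operatorname{coker}\delta$ of degree $2j$. The product of $f\in\ker\delta$ with the class of $(g_q)_q$ is the class of $(f_qg_q)_q$. The product of two odd classes is zero.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:R}, the sequence of Proposition \ref{prop:MV} breaks into exact sequences of four terms. This gives all but the last claim. The product of two odd classes is a torsion class of even degree, so it vanishes by Proposition \ref{prop:parity}.
\end{proof}

The sums are finite, and for Grassmannians $\delta$ is given by \eqref{eq:pres} and \eqref{eq:res}. After localizing at a prime $p$, the map $R_{q,q}\to R_{q,q'}$ is bijective for $p\nmid q$ by Lemma \ref{lem:R}. These terms form an acyclic subcomplex, so only the powers of $p$ need to be kept.

\begin{corollary}
If $X_p$ is finite and $j\ge1$, then $H^{2j}(\wX;\Z_{(p)})$ and $H^{2j+1}(\wX;\Z_{(p)})$ are the kernel and the cokernel of the restriction to the fixed points
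\[
R^{2j}_{1,1}\otimes\Z_{(p)}\to\bigoplus_{u}\Z_{(p)}/w_u .
\]
\end{corollary}
\begin{proof}
For $k\ge1$, we have $R^{2j}_{p^k,l}=\bigoplus_{p^k\mid w_u}\Z/(w_u/l)$. So $R^{2j}_{p^k,p^k}\to R^{2j}_{p^{k+1},p^k}$ is bijective at $p$. These terms form an acyclic quotient complex, and $R_{1,1}\to R_{p,1}$ remains.
\end{proof}

For example, if $w_1,\dots,w_n$ are distinct modulo $p$, then the $p$-part of $H^{2j+1}(\wGr(d,n))$ is the quotient of $\bigoplus_\lambda\Z_{(p)}/w_\lambda$ by the values at $(w_i)_{i\in\lambda}$ of the symmetric polynomials of degree at most $j$.

\section{The GKM Description over the Integers}\label{sec:GKM}

In this section, we assume that $S\to K$ is injective. This can be arranged by dividing $(\chi,a)$ by an integer, which changes neither $\wX$, nor $\Tw$, nor the $\alpha_{uv}$.

\begin{theorem}\label{thm:GKM}
The restriction to the fixed points is injective on $H^{\ev}_{\Tw}(\wX)$, and its image is
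\[
\Big\{(f_u)\in\bigoplus_{u\in X^T}\Sym(\Tw^*)\ \Big|\ \alpha_{uv}\text{ divides }f_u-f_v\text{ for every edge }uv\Big\}.
\]
\end{theorem}
\begin{proof}
Over $\Q$ this is known \cite{AM,ANQ,GL}. It follows from the GKM description of $H^*_T(X;\Q)\cong H_K^*(M;\Q)\cong H^*_{\Tw}(\wX;\Q)$, because $\alpha_{uv}$ spans the intersection of $\Q\alpha+\Q\xi_u$ with $\Tw^*\otimes\Q$. The characters $\alpha,\xi_u$ are part of a basis of $K^*$, so $\alpha_{uv}$ is primitive. By Gauss's lemma, divisibility of an integral polynomial by $\alpha_{uv}$ can be checked over $\Q$. It therefore suffices to show that $H^{\ev}_{\Tw}(\wX)$ is the group of rational classes whose restrictions to the fixed points are integral.

Write $K=S\times T'$. We apply Proposition \ref{prop:MV} to $E\times_{T'}M$, where $E$ is a product of spheres of large odd dimension with a free $T'$-action. The resulting sequence relates $H^*_{\Tw}(\wX)$ to the rings $H^*_{K/C_l}(M_m)$. The scalar circle acts freely on $M_m$, so
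\[
H^*_{K/C_l}(M_m)=H^*_{T_l}(X_m),\qquad T_l:=T/\chi(C_l).
\]
These rings are torsion free, vanish in odd degrees, and are rationally independent of $l$. Hence $H^{\ev}_{\Tw}(\wX)$ consists of the classes $f\in H^*_T(X;\Q)$ with $f|_{X_l}\in H^*_{T_l}(X_l)$ whenever $l$ is $1$ or a prime power.

The restrictions of the Schubert basis of $H^*_{T_l}(X_l)$ to the fixed points form a triangular matrix. Its diagonal entries are products of roots, which are primitive in $T_l^*$. So the restriction map stays injective modulo every prime, and its cokernel is torsion free. The condition on $f$ thus says that $f|_u\in\Sym(T_l^*)$ for all such $l$ dividing $w_u$.

Choose a basis $\beta_1,\beta_2,\dots$ of $T^*$ with $w(\beta_i)=0$ for $i>1$. As $S\to K$ is injective, $w(\beta_1)$ is prime to $w_u$. For every $l\mid w_u$ we get $\Sym(T_l^*)=\Z[l\beta_1,\beta_2,\dots]$. The conditions at $u$ are therefore equivalent to $f|_u\in\Sym(T_{w_u}^*)$. Finally, $S/C_{w_u}$ acts freely on the fiber of $M$ over $u$, so this last ring is the integral $\Tw$-equivariant cohomology of the point $u\in\wX$.
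\end{proof}

The same sequence presents $H^{\od}_{\Tw}(\wX)$ as the cokernel of
\[
H^*_T(X)\oplus\bigoplus_qH^*_{T_q}(X_q)\to\bigoplus_qH^*_{T_{q'}}(X_q).
\]

\section{Torsion}\label{sec:torsion}

In this section, we compute $H^3(\wX)$ and the $p$-ranks of all the odd groups. We then classify the weighted Grassmannians without $p$-torsion.

\subsection{The third cohomology}
Let
\[
\Gamma:=\Big\{(f_u)\in\bigoplus_u\Z/w_u\ \Big|\ f_u\equiv f_v\bmod m_{uv}\text{ for every edge }uv\Big\}.
\]
\begin{proposition}\label{prop:H3}
$H^3(\wX)$ is the cokernel of the restriction $H^2_S(X)\to\Gamma$. For a Grassmannian, it is the quotient of $\Gamma$ by the constant tuples. Its $p$-part then has order $\prod_kp^{\,n_k-1}$, where $n_k$ is the number of components of $X_{p^k}$ and $k\ge1$ runs over the indices with $n_k>0$.
\end{proposition}
\begin{proof}
Let $\pi:E_1\times_SM\to\wX$, and let $C_{m(y)}$ be the stabilizer over $y\in\wX$. By the slice theorem, the stalk of $R^i\pi_*\Z$ at $y$ is $H^i(BC_{m(y)})$. So $R^1\pi_*\Z=0$, and $R^2\pi_*\Z$ is the quotient of the constant sheaf $\Z x$ with stalks $\Z/m(y)$. A section is a function $y\mapsto f(y)\in\Z/m(y)$ whose reduction modulo $q$ is locally constant on $M_q/S$ for every $q$. Each component of $M_q/S$ contains a fixed point, so the sections form the group $\Gamma$. The Leray spectral sequence gives the exact sequence
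\[
H^2_S(M)\to\Gamma\to H^3(\wX)\to H^3_S(M)=0,
\]
and $H^2_S(X)$ surjects onto $H^2_S(M)$. For a Grassmannian, $H_S^2(M)=\Z x$. Choosing $f$ modulo $p,p^2,\dots$ in turn, we see that the $p$-part of $\Gamma$ has order $\prod_kp^{n_k}$. The constants contribute one factor $p$ for each $k$.
\end{proof}

\subsection{The ranks modulo $p$}
From now on, the \emph{degree} of an even class means half of its cohomological degree. Fix a prime $p$ and put
\[
A_k:=R_{p^k,p^k}\otimes\F_p,\qquad B_k:=A_k/(x_{p^k})=H^*(X_{p^k};\F_p)/(c_1(L)).
\]
We abbreviate $x_{p^k}$ to $x$ when working with $A_k$. Since $x_{p^{k+1}}=px_{p^k}$, Lemma \ref{lem:R} gives $R_{p^{k+1},p^k}\otimes\F_p=B_{k+1}[x]$. The map from $A_{k+1}$ to this ring is the projection onto $B_{k+1}$. Let $\rho_k:A_k\to B_{k+1}[x]$ be the restriction. Starting from $V_0:=B_0$, let $U_k\subset A_k$ be the preimage of $V_k\subset B_k$, and define
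\[
V_{k+1}:=B_{k+1}\cap\rho_k(U_k),\qquad D_{k+1}:=B_{k+1}[x]/(B_{k+1}+\rho_k(U_k)).
\]
\begin{proposition}\label{prop:rank}
The dimension of $H^{2j+1}(\wX)\otimes\F_p$ is the sum of the dimensions of the $D_k$ in degree $j$. In particular, $H^*(\wX)$ has no $p$-torsion if and only if all $D_k$ vanish.
\end{proposition}
\begin{proof}
Let $\delta_k:\bigoplus_{i=0}^kA_i\to\bigoplus_{i=1}^kB_i[x]$ be the truncation of $\delta\otimes\F_p$. For large $k$, its cokernel is $H^{\od}(\wX)\otimes\F_p$. By induction, $U_k$ is the projection of $\ker\delta_k$ to $A_k$. The snake lemma then gives $0\to D_{k+1}\to\operatorname{coker}\delta_{k+1}\to\operatorname{coker}\delta_k\to0$.
\end{proof}

\subsection{The classification}
Let $X=\Gr(d,n)$. The level $k$ is connected exactly when $X_{p^k}$ is connected or empty, and its blocks correspond to the factors of $X_{p^k}$ of positive dimension.

\begin{theorem}\label{thm:torsion}
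$H^*(\wGr(d,n))$ has no $p$-torsion if and only if
\begin{enumerate}
\item all levels are connected, and
\item at most one block splits in all levels together, and if one does, it splits into exactly two blocks with shapes as in \eqref{eq:list}.
\end{enumerate}
\end{theorem}

The following lemma describes the first splitting. Let $s\ge2$, let $(d_i,e_i)$ be $s$ pairs of positive integers, and let $r_1,\dots,r_s\in\F_p$ be distinct. Put
\[
B:=H^*\Big(\prod_i\Gr(d_i,d_i+e_i);\F_p\Big)\Big/\Big(\sum_ic_1(\cS_i)\Big),\qquad c=\sum_jc_j:=\prod_i\prod_t(1+t+r_ix),
\]
where $t$ runs over the Chern roots of $\cS_i$. Let $W\subset B[x]$ be the subalgebra generated by $x$ and the $c_j$. Note that $c_1\in\F_px$.

\begin{lemma}\label{lem:split}
We have $B[x]=B+W$ if and only if $s=2$ and the shapes $(d_i,e_i)$ are as in \eqref{eq:list}. In that case, $B\cap W=\F_p$.
\end{lemma}
\begin{proof}
In degree $2$, the space $B[x]/B$ has dimension $s$, and $W$ is spanned by $x^2$ and $c_2$. So we may assume $s=2$. Adding a constant to the $r_i$ does not change $W$, and we may rescale $x$. Thus we take $r_1=1$ and $r_2=0$.

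Replacing $(\cS_i,r_i)$ by $(\cQ_i^*,-r_i)$ does not change $B$ or $W$, so we may transpose both shapes at once. Also, the equality $B[x]=B+W$ passes to smaller shapes, by restriction to smaller Grassmannians.

\emph{Shapes $(1,2)$ and $(1,2)$.} Here $B=\F_p[h]/(h^3)$ and $c_3=0$. In degree $3$, the space $B[x]/B$ has dimension $3$, while $W$ is spanned by $x^3$ and $xc_2$. So the equality fails. It follows that the equality requires $\min(d_1,d_2)=\min(e_1,e_2)=1$. Up to symmetry, the following three cases remain.

\emph{Shapes $(1,i)$ and $(j,1)$.} The ring $B$ is generated by $h=c_1(\cS_1)=c_1(\cQ_2)$, and
\[
c=\frac{1+h+x}{1+h}=1+x\sum_{k\ge0}(-h)^k .
\]
Hence $W=\F_p+xB[x]$, and both claims hold.

\emph{Shapes $(1,1)$ and $(2,j)$, $j\ge2$.} Put $g_i:=c_i(\cS_2)$. Then $c_1(\cS_1)=-g_1$ and $B=\hat B/J$, where $\hat B=\F_p[g_1,g_2]/(g_1^2)$ and $J$ is generated by the terms of degree $>j$ of
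\[
(1+g_1+g_2)^{-1}=\sum_{i\ge0}(-g_2)^i\big(1-(i+1)g_1\big).
\]
From $c=(1+x-g_1)(1+g_1+g_2)$ we get $c_2=g_2+xg_1$ and $xc_2-c_3=g_1(c_2+x^2)$. Write the elements of $\hat B[x]$ as $f+g_1f'$ with $f,f'\in\F_p[x,c_2]$. The subalgebra generated by $x,c_2,c_3$ is then the kernel of the $\F_p[x]$-linear surjection
\[
\varphi:\hat B[x]\to\F_p[x],\qquad f+g_1f'\mapsto f'|_{c_2=-x^2}.
\]
So $B[x]/W=\F_p[x]/\varphi(J[x])$. The ring $\hat B$ has dimension one in each degree, and
\[
\varphi(g_2^i)=\pm i\,x^{2i-1},\qquad\varphi(g_1g_2^i)=\pm x^{2i}.
\]
Thus $\varphi$ is nonzero on $\hat B$ in the degrees $1,\dots,2p-1$, and zero in degree $2p$.

If $j\le2p-3$, then $J$ is the whole part of $\hat B$ of degree $>j$, and $\varphi(J[x])=(x^j)$. The part of $B$ of positive degree maps bijectively onto $\F_p[x]/(x^j)$, and both claims hold. If $j\ge2p-2$, then $J$ vanishes below degree $2p$, because the term $\pm p\,g_1g_2^{p-1}$ is zero. So $B[x]/(B+W)$ is nonzero, and its lowest degree is $2p$.

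\emph{Shapes $(1,1)$ and $(i,j)$, $i,j\ge3$.} We show that the equality fails, and may take $i=j=3$. Now $B$ is a quotient of $\hat B=\F_p[g_1,g_2,g_3]/(g_1^2)$, and the only relation of degree $\le4$ is $g_2^2+2g_1g_3$. We have
\[
c_2=g_2+xg_1,\qquad c_3=g_3+(x-g_1)g_2,\qquad c_4=(x-g_1)g_3 .
\]
Make $\F_p[y]$ a $\hat B[x]$-algebra by $(x,g_1,g_2,g_3)\mapsto(1,0,y,y+1)$. Let $\varphi:\hat B[x]\to\F_p[y]$ be the derivation with the values $0,1,-1,y+1$ on these generators. It kills $x,c_2,c_3,c_4$. The part of $\hat B$ of degree $5$ is spanned by $g_2g_3$ and $g_1g_2^2$, and
\[
\varphi(g_2g_3)=y^2-1,\quad\varphi(g_1g_2^2)=y^2,\quad\varphi\big(x(g_2^2+2g_1g_3)\big)=2,\quad\varphi(x^2g_1g_2)=y .
\]
The coefficient of $y$ in $\varphi$ is therefore a nonzero linear form on $B[x]/(B+W)$ in degree $5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Condition (1) is necessary by Proposition \ref{prop:H3}, so we assume it. We consider only those $k$ for which $X_{p^{k+1}}$ is nonempty.

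We claim that $\rho_k$ is surjective if and only if no block of level $k$ splits. In \eqref{eq:res}, the classes $I_r$ that are not blocks contribute polynomials in $x$ with constant term $1$. If nothing splits, each product \eqref{eq:res} involves at most one block $I_r$. We can then solve for the classes $c_i(\cS_r)$ by induction on $i$, so $\rho_k$ is surjective. In general, $B_{k+1}$ in degree $1$ is spanned by the $c_1(\cS_r)$ for the blocks, with the single relation that their sum is zero. Modulo $x$, the image of $\rho_k$ in this degree is spanned by the partial sums over the blocks of level $k$. If a block splits, this is a proper subspace. The claim follows.

As long as no block splits, we therefore have $V_{k+1}=B_{k+1}$ and $D_{k+1}=0$. Suppose that the first splitting occurs at level $k$. This level has a single block, and $U_k=A_k$ is generated by $x$ and the Chern classes of its tautological bundle. By \eqref{eq:res}, $\rho_k(U_k)$ is the algebra $W$ of Lemma \ref{lem:split}. So $D_{k+1}=0$ exactly for the shapes \eqref{eq:list}, and then $V_{k+1}=\F_p$.

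Finally, if $V_l=\F_p$, then $\rho_l(U_l)=\F_p+x\rho_l(A_l)$. Hence $V_{l+1}=\F_p$, and $D_{l+1}=0$ if and only if $\rho_l$ is surjective. So the remaining groups $D_{l+1}$ vanish exactly when there is no further splitting. Proposition \ref{prop:rank} completes the proof.
\end{proof}

\subsection{Examples}
\begin{example}
For $d=2$, $w=(0,1,1,2)$ and $a=1$, we get a hypersurface of degree $6$ in $\P(2,2,3,3,4,4)$. The two fixed points of weight $3$ are not adjacent, and $H^3=\Z/3$.
\end{example}

\begin{example}
Let $2\le d\le n-2$, and suppose that at least three of the $w_i$ are even and at least three are odd. If $3\le d\le n-3$, the number of $i\in\lambda$ with $w_i$ odd takes four consecutive values, so $X_2$ is disconnected. If $d=2$, then either $X_2$ is disconnected, or its blocks have shapes $(1,i)$ and $(1,j)$ with $i,j\ge2$. The case $d=n-2$ is dual. In all cases there is $2$-torsion.
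\end{example}

\begin{example}
Let $d=3$, $n\ge6$, $w=(1,1,0,\dots,0)$ and $a=p-1$. Then $X_p=\P^1\times\Gr(2,n-2)$ and $X_{p^2}$ is empty. There is $p$-torsion if and only if $n\ge2p+2$, and it first appears in $H^{4p+1}$.
\end{example}

\begin{example}[Subset sums]
Let the $w_i$ be distinct positive integers, and suppose that $\sum_{i\in\lambda}w_i=\theta$ has $N\ge1$ solutions $\lambda$. Choose $p^k>\sum_iw_i$ and put $a=p^{2k+1}-\theta$. The solutions are pairwise nonadjacent, and $p^k\nmid w_\lambda$ for all other $\lambda$. So the $p$-part of $p^k\Gamma$ is supported on the solutions and has rank $N$. The constants span a cyclic summand of $\Gamma$ of maximal order. Hence the $p$-part of $H^3(\wGr(d,n))$ has exactly $N-1$ cyclic summands of order greater than $p^k$.
\end{example}

\section{Classification up to Homeomorphism}\label{sec:homeo}

In this section, let $e:=n-d$ and $b_i:=w_i+a/d$. We may assume $\gcd(w_\lambda)=1$: after replacing $(w_i,a)$ by $(w_i-w_1,a+dw_1)$, all these integers are divisible by $\gcd(w_\lambda)$. The isomorphism $\Gr(d,n)\cong\Gr(e,n)$ replaces $b$ by the \emph{dual weights} $b_i^*:=\frac1e\sum_jb_j-b_i$. So we may also assume $d\le e$.

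\begin{theorem}\label{thm:homeo}
Let $2\le d\le e$, and let $Y$ and $Y'$ be the spaces $\wGr(d,n)$ with normalized weights $b$ and $b'$. They are homeomorphic if and only if $b'$ is a permutation of $b$, or $d=e$ and $b'$ is a permutation of $b^*$.
\end{theorem}

Permutations and duality give isomorphisms of varieties, so only one implication needs proof. We fix a homeomorphism $h:Y\to Y'$, and mark the objects attached to $Y'$ with a prime.

\subsection{Lifting the homeomorphism}
\begin{lemma}\label{lem:lift}
After composing $h$ with complex conjugation if necessary, it lifts to an $S$-equivariant homeomorphism $M\to M'$.
\end{lemma}
\begin{proof}
For $m>1$, the codimension of $X_m$ at $\lambda$ is the number of pairs $i\in\lambda$, $j\notin\lambda$ with $w_i\not\equiv w_j\bmod m$. If it were at most one, all $w_i$ would be congruent, because $d,e\ge2$. This contradicts the normalization. So the image $Y^\circ\subset Y$ of the free orbits has a complement of complex codimension at least $2$. Near a general point of an irreducible component of this complement, $Y$ is the product of a Euclidean space with the cone on a lens space of dimension at least $3$. The local homology there has torsion. Hence $Y^\circ$ is the set of manifold points of $Y$, and $h(Y^\circ)=Y'^\circ$. We have $H^2(Y^\circ)=H^2_S(M)=\Z x$, and conjugation changes the sign of $x$. So we may assume $h^*x=x$ on $Y^\circ$.

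Take charts $U=\tilde U/C_m$ at $y$ and $U'=\tilde U'/C_{m'}$ at $h(y)$, where $\tilde U$ and $\tilde U'$ are balls in slices and $h(U)\subset U'$. The free part $\tilde U^\circ$ is simply connected. Thus $h$ lifts to a map $\tilde U^\circ\to\tilde U'^\circ$, equivariant for some $\iota:C_m\to C_{m'}$. The lift extends continuously to $\tilde U$, because $\tilde U'\to U'$ is a finite map and $\tilde U\setminus\tilde U^\circ$ does not locally separate $\tilde U$. Over $U^\circ$, the circle bundles $M$ and $h^*M'$ are flat, and their holonomies are the inclusion of $C_m$ and $\iota$. They have the same Euler class, and the characters of the finite group $\pi_1(U^\circ)$ inject into $H^2(U^\circ)$. So $\iota$ is an inclusion of subgroups of $S$, and we obtain an $S$-map $S\times_{C_m}\tilde U\to M'$ over $h$.

Two such local lifts differ, on the free part of their common domain, by a function to $S$. At any other point its limit values lie in one coset of a finite stabilizer, so it extends continuously as before. These functions form a cocycle, with a class in $H^2(Y)$. This class restricts to $\pm(h^*x-x)=0$ on $Y^\circ$. The map $H^2(Y)\to H^2_S(M)=H^2(Y^\circ)$ is a rational isomorphism, and it is injective by Proposition \ref{prop:parity}. So the class is zero, and the local lifts can be adjusted to give an $S$-map $M\to M'$ over $h$. The same argument for $h^{-1}$ shows that this map preserves stabilizers. Hence it is bijective.
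\end{proof}

\subsection{Invariants of the circle action}
Put $\beta_k:=\sum_ib_i^k$, and note that $\beta_1>0$. The formula in the next lemma goes back to \cite{SS,GFS}.

\begin{lemma}\label{lem:moser}
Let $\mu_k:=\sum_{j=1}^d(-1)^{j-1}j^{k-1}\binom{n}{d-j}$. If $\mu_1,\dots,\mu_k$ are nonzero, then $\beta_i=\beta_i'$ for $i\le k$. In particular, $\beta_1=\beta_1'$ and $\beta_2=\beta_2'$.
\end{lemma}
\begin{proof}
The Euler characteristic of $M_m/S$ is the number of $\lambda$ with $m\mid w_\lambda$. By Lemma \ref{lem:lift}, the multisets $\{w_\lambda\}$ and $\{w'_\lambda\}$ coincide. Now $\sum_\lambda\exp(sw_\lambda)$ is the coefficient of $z^d$ in
\[
\prod_i(1+z\exp(sb_i))=(1+z)^n\exp\Big(\sum_{k\ge1}\frac{\beta_ks^k}{k!}\sum_{j\ge1}(-1)^{j-1}j^{k-1}z^j\Big).
\]
So $\sum_\lambda w_\lambda^k$ is $\mu_k\beta_k$ plus a polynomial in $\beta_1,\dots,\beta_{k-1}$. Finally, $\mu_1=\binom{n-1}{d-1}$ and $\mu_2=\binom{n-2}{d-1}$.
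\end{proof}

Let $R:=H^*_S(M;\Q)=H^*(Y;\Q)$. Let $t_1,\dots,t_d$ be the equivariant Chern roots of the tautological bundle, shifted by $ax/d$, so that their sum is zero. Put
\[
P(t):=\prod_i(t-t_i)=t^d+c_2t^{d-2}+\cdots+c_d,\qquad F(t):=\prod_i(t-b_ix).
\]
We give $t$ degree $1$. By \eqref{eq:pres}, $R$ is the quotient of $\Q[x,c_2,\dots,c_d]$ by the coefficients of the remainder of $F$ modulo $P$. These relations have the degrees $e+1,\dots,n$. We write $F=PQ$ in $R[t]$.

Lemma \ref{lem:lift} gives an isomorphism $\phi:R'\to R$ with $\phi(x)=x$. Rational Pontryagin classes are topological invariants \cite{No}. Applying this to the manifolds $S^{2N+1}\times_SM$ for large $N$, we see that $\phi$ preserves the even power sums
\[
s_k:=\sum_{i,j}(b_jx-t_i)^k-\sum_{i,j}(t_j-t_i)^k
\]
of the Chern roots of $TX$. With $\pi_k:=\sum_it_i^k$, the first two are
\begin{align}
s_2&=d\beta_2x^2+(e-d)\pi_2,\label{eq:s2}\\
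s_4&=d\beta_4x^4+6\beta_2x^2\pi_2-4\beta_1x\pi_3+(e-d)\pi_4-6\pi_2^2 .\label{eq:s4}
\end{align}

\begin{lemma}\label{lem:signs}
After replacing $b'$ by its dual if necessary, in the case $d=e$, there is a sign $\epsilon$ such that $\phi(c_j')-\epsilon^jc_j$ is decomposable for $2\le j\le d$.
\end{lemma}
\begin{proof}
As manifolds, $M=M'=SU(n)/(SU(d)\times SU(e))$. The map $M\to BSU(d)$ has a $2e$-connected fiber. So, through degree $d$, the integral cohomology of $M$ is a polynomial ring on $c_2,\dots,c_d$. Hence $\phi(c_j')\equiv\epsilon_jc_j$ modulo decomposables, with $\epsilon_j=\pm1$.

Let $2\le j\le d-2$, and consider $Z:=\Sigma^{2j-2}\C\P^3$. Its real dimension is at most $2d$, so every element of $\tilde K(Z)$ is pulled back from the reduced tautological bundle by a map $Z\to M$. Let $y$ generate $H^2(\C\P^3)$. Under the suspension isomorphism, the Chern characters of the elements of $\tilde K(Z)$ form the lattice spanned by
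\[
y+y^2/2+y^3/6,\qquad y^2+y^3,\qquad y^3.
\]
Take a map $Z\to M$ for the first element and compose it with $M\to M'$. Products vanish on $Z$, so the composite has the Chern character $\epsilon_jy+\epsilon_{j+1}y^2/2+\epsilon_{j+2}y^3/6$. This lies in the lattice only if $\epsilon_{j+2}=\epsilon_j$.

If $d<e$, then $\epsilon_2=1$ by \eqref{eq:s2}. If $d=e$, duality replaces $\cS$ by $\cQ^*$ and changes the sign of $\epsilon_2$. So we may assume $\epsilon_2=1$, and we take $\epsilon=\epsilon_3$, or $\epsilon=1$ if $d=2$.
\end{proof}

Define
\[
\tilde P(t):=t^d+\sum_{j=2}^d\epsilon^j\phi(c_j')t^{d-j},\qquad\tilde F(t):=\prod_i(t-\epsilon b_i'x).
\]
Then $\tilde P$ divides $\tilde F$ in $R[t]$. Since $R$ has no relations of degree $\le d$, we can regard $\tilde P$ as an element of $\Q[x,c_2,\dots,c_d][t]$. It suffices to prove $\tilde F=F$. Indeed, $\beta_1,\beta_1'>0$ then forces $\epsilon=1$.

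\subsection{Rigidity of the factorization}
The ring $H:=H^*(\Gr(d,n);\Q)$ is the universal $\Q$-algebra with a factorization $t^n=PQ$ into monic polynomials of degrees $d$ and $e$. Here $P=t^d+c_1t^{d-1}+\cdots$, and
\[
\bar H:=H/(c_1)=R/(x)=R'/(x).
\]
We write $P_t$ for the derivative of $P$.

\begin{lemma}\label{lem:rigid}
Let $0\le k\le n$, and assume
\begin{equation}\label{eq:range}
(d-3)(e-3)\ge7-2k .
\end{equation}
Let $\dot P\in\bar H[t]$ be homogeneous of degree $d-k$, and of degree at most $d-2$ in $t$. Suppose that $\dot PQ\equiv\gamma t^{n-k}$ modulo $P$, with $\gamma\in\Q$. If $k\ge1$, then $\gamma=0$ and $\dot P=0$. If $k=0$, then $\dot P$ is a scalar multiple of $tP_t-dP$.
\end{lemma}
\begin{proof}
Let $\mathcal F:=H[\tau]/(P(\tau))$ and $\mathcal T:=\mathcal F/(Q(\tau))$. The ring $\mathcal T$ is universal for factorizations $t^n=(t-\tau)^2P_1Q_1$. Now $(t-\tau)^2$ divides $t^n$ exactly when $\tau^{n-1}=0$, and the universal factorization algebra of a monic polynomial is free over its base. So $\mathcal T$ is free over $\Q[\tau]/(\tau^{n-1})$, and
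\[
\mathcal T/(\tau)=H^*(\Gr(d-1,n-2);\Q).
\]
This has two consequences.

(a) The top degree of $\mathcal T$ is $n-2+(d-1)(e-1)=de-1$, where it has dimension one. The ring $\mathcal F$ is the cohomology of a projective bundle of dimension $de+d-1$. By Poincar\'e duality, the annihilator of $Q(\tau)$ in $\mathcal F$ is dual to $\mathcal T$. It therefore vanishes below degree $d$ and has dimension one in degree $d$.

(b) By the hard Lefschetz theorem, $c_1$ is injective on $\mathcal T/(\tau)$ in the degrees $i$ with $2i<(d-1)(e-1)$. By \eqref{eq:range}, these include all $i\le n-k-1$.

Lift $\dot P$ to $H[t]$. In $\mathcal F$ we have
\[
\dot P(\tau)Q(\tau)=\gamma\tau^{n-k}+c_1g,
\]
where $g$ has degree $n-k-1$. In $\mathcal T$ this becomes $c_1g=-\gamma\tau^{n-k}$. Suppose that $g\ne0$ in $\mathcal T$, and let $\tau^j$ be the highest power of $\tau$ dividing it. Then $j<n-k$, so $c_1$ kills the class of $g$ in $\tau^j\mathcal T/\tau^{j+1}\mathcal T\cong\mathcal T/(\tau)$. This contradicts (b). Hence $g=0$ and $\gamma\tau^{n-k}=0$ in $\mathcal T$. In particular, $\gamma=0$ if $k\ge2$.

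Write $g=g'Q(\tau)$ in $\mathcal F$, and put $f:=\dot P(\tau)-c_1g'$. It has degree $d-k$ and satisfies $fQ(\tau)=\gamma\tau^{n-k}$. Differentiating $PQ=t^n$ gives $P_t(\tau)Q(\tau)=n\tau^{n-1}$, and $\tau^n=0$ in $\mathcal F$. By (a), we conclude that $f=0$ if $k\ge2$, that $f=\frac\gamma nP_t(\tau)$ if $k=1$, and that $f$ is a multiple of the nonzero element $\tau P_t(\tau)$ if $k=0$. We reduce modulo $c_1$ and use the basis $1,\tau,\dots,\tau^{d-1}$ over $\bar H$. For $k=1$, the coefficient of $\tau^{d-1}$ gives $\gamma=0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:homeo}}
Consider the statement
\[
(\mathrm A_k)\qquad\tilde P\equiv P\quad\text{and}\quad\tilde F\equiv F\pmod{x^k}\qquad\text{in }\Q[x,c_2,\dots,c_d][t].
\]
Note that $(\mathrm A_{n+1})$ implies $\tilde F=F$.

By Lemma \ref{lem:signs}, the substitution $P\mapsto\tilde P$ induces a unipotent automorphism of $\bar H$. Its logarithm $\theta$ is a derivation of degree zero that sends the generators to decomposable elements. If $\theta=0$, then $(\mathrm A_1)$ holds. Applying $\theta$ to $PQ=t^n$ gives $\theta(P)Q\equiv0$ modulo $P$. If \eqref{eq:range} holds for $k=0$, then $\theta(P)$ is a multiple of $tP_t-dP=-\sum_jjc_jt^{d-j}$, and so $\theta=0$.

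Next assume $(\mathrm A_k)$ with $1\le k\le n$. Let $\tilde Q$ be the quotient in the division of $\tilde F$ by $\tilde P$, and write
\[
\tilde P=P+x^k\dot P,\qquad\tilde Q=Q+x^k\dot Q,\qquad\tilde F\equiv F+\gamma x^kt^{n-k}\pmod{x^{k+1}}.
\]
The hard Lefschetz theorem holds for the projective orbifold $Y$ \cite{St}, and $x$ spans $H^2(Y;\Q)$. So $x^k$ is injective on $R$ in degrees $\le n-k$, provided that $de\ge2n-k$. This inequality holds if $d\ge4$, and also if $d=3$ and $k\ge4$. In these cases we can cancel $x^k$ from $\tilde P\tilde Q-PQ=\tilde F-F$ and get
\begin{equation}\label{eq:first}
\dot PQ+P\dot Q=\gamma t^{n-k}\quad\text{in }\bar H[t].
\end{equation}
Thus, for $d\ge3$, Lemma \ref{lem:rigid} shows that $(\mathrm A_k)$ implies $(\mathrm A_{k+1})$ whenever \eqref{eq:range} holds.

This proves the theorem if $(d-3)(e-3)\ge7$. The remaining cases are $d=2$, $d=3$, $d=4$ with $n\le13$, and $d=5$ with $n\le11$.

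\smallskip
\emph{Case 1: $d=2$ and $n$ is odd, or $(d,n)$ is $(4,9)$, $(4,10)$, $(4,11)$ or $(5,11)$.}
For $d=2$, we have $\mu_k=n-2^{k-1}\ne0$. In the other four cases, $\mu_k\equiv\pm d^{k-1}\not\equiv0$ modulo $3$, $5$, $11$ and $11$ respectively. By Lemma \ref{lem:moser}, all power sums of $b$ and $b'$ agree.

\smallskip
\emph{Case 2: $d=2$ and $n$ is even.}
If $n=4$, the six weights $w_\lambda$ form three complementary pairs with equal sums. The multiset $\{w_\lambda\}$ determines these pairs, and all $48$ permutations that preserve the pairing come from permutations of $[4]$ and duality.

If $n\ge6$, then \eqref{eq:s2} gives $\phi(c_2')=c_2$, so $R$ and $R'$ have the same ideal of relations. Write $F=F_0(t^2)+tF_1(t^2)$. The ideal is generated by $F_1(-c_2)$ and $F_0(-c_2)$, of degrees $n-1$ and $n$. So $F_1'$ is a multiple of $F_1$, and $F_0'$ is a linear combination of $F_0$ and $xF_1$. The coefficients of $t^n,t^{n-1},t^{n-2}$ in $F$ and $F'$ agree, and that of $t^{n-1}$ is nonzero. Hence $F=F'$.

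\smallskip
\emph{Case 3: $d=3$ and $n\ge7$.}
Here $2\mu_3=(n-3)(n-6)$ and $2\mu_4=n^2-17n+54$ are nonzero, so $\beta_k=\beta_k'$ for $k\le4$. We have $\pi_4=\pi_2^2/2$, and $R$ has no relations of degree $4$. So \eqref{eq:s2} and \eqref{eq:s4} give $\phi(\pi_2')=\pi_2$ and $\phi(\pi_3')=\pi_3$. Thus $\epsilon=1$ and $(\mathrm A_4)$ holds, and \eqref{eq:range} holds for $k\ge4$.

\smallskip
\emph{Case 4: $d=4$ and $n=12$ or $13$.}
There are no decomposable elements of degree $2$ or $3$ in $\bar H$, and \eqref{eq:s4} shows that $\phi$ fixes $\pi_4$ modulo $x$. So $(\mathrm A_1)$ holds, and \eqref{eq:range} holds for $k\ge1$.

\smallskip
\emph{Case 5: $d=e=4$ or $5$.}
The coefficient of $x\pi_3$ in \eqref{eq:s4} gives $\epsilon=1$. So $\gamma=0$ in \eqref{eq:first} for $k\le2$, and then $\dot P$ defines a derivation of $\bar H$ of degree $-k$. Condition \eqref{eq:range} holds for $k\ge3$ if $d=4$, and for $k\ge2$ if $d=5$. For the smaller $k$, we show directly that a derivation $\theta$ of degree $-k$ vanishes, assuming for $k=0$ that its values are decomposable.

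The coefficients $u_2,\dots,u_d$ of $(P-Q)/2$ generate $\bar H$. Since $(P+Q)^2-(P-Q)^2=4t^n$, the relations are the terms of degree $>d$ of $\sqrt{1+(u_2+\cdots+u_d)^2}$. Below, the $a_i$ are scalars and the values of $\theta$ that are not shown are zero.

For $d=4$, the first relations are $r_5=u_2u_3$, $r_6=2u_2u_4+u_3^2$ and $r_7=u_3u_4$.
\begin{itemize}
\item $k=0$: $\theta u_4=a_1u_2^2$. Then $r_6$ gives $a_1=0$.
\item $k=1$: $\theta u_3=a_1u_2$ and $\theta u_4=a_2u_3$. Then $r_5$ gives $a_1=0$, and $r_7$ gives $a_2=0$.
\item $k=2$: $\theta u_2=a_1$ and $\theta u_4=a_2u_2$. Then $r_5$ gives $a_1=0$, and $r_6$ gives $a_2=0$.
\end{itemize}
For $d=5$, they are $r_6=2u_2u_4+u_3^2$, $r_7=u_2u_5+u_3u_4$ and $r_8=2u_3u_5+u_4^2-u_2^4/4$.
\begin{itemize}
\item $k=0$: $\theta u_4=a_1u_2^2$ and $\theta u_5=a_2u_2u_3$. Then $r_6$ gives $a_1=0$, and $r_7$ gives $a_2=0$.
\item $k=1$: $\theta u_3=a_1u_2$, $\theta u_4=a_2u_3$ and $\theta u_5=a_3u_4+a_4u_2^2$. The conditions $\theta r_6=0$, $\theta r_7\in\Q r_6$ and $\theta r_8\in\Q r_7$ give $a_1+a_2=0$, $a_4=0$, $a_1+a_3=2a_2$ and $a_1=a_2+a_3$. So all $a_i$ vanish.
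\end{itemize}

\smallskip
\emph{Case 6: $d=e=3$.}
Translate $t$ by $\beta_1x/6$, and dehomogenize by $\beta_1x/2=1$. These changes are the same for $R$ and $R'$. Then
\[
F=t^6+a_2t^4+a_3t^3+a_4t^2+a_5t+a_6,\qquad (P-Q)/2=t^2+ut+v,
\]
where $a_2=a_2'$, and $u,v$ agree with $c_2,c_3$ modulo decomposables. With $\kappa:=(a_2+1)/2$, the equation $F=PQ$ gives $(P+Q)/2=t^3+\kappa t+u+a_3/2$ and the relations
\[
r_4=u^2+2v+a_4-\kappa^2,\quad r_5=2uv-\kappa(2u+a_3)+a_5,\quad r_6=v^2-(u+a_3/2)^2+a_6 .
\]
Write $\phi(u')=u+\gamma_1$ and $\phi(v')=\epsilon v+\gamma_2u+\gamma_3$. The condition $\phi(r_4')\in\Q r_4$ gives $\epsilon=1$ and $\gamma_2=-\gamma_1$. Up to a constant term, we then have
\[
\phi(r_5')-r_5=-2\gamma_1u^2+2\gamma_1v+2(\gamma_3-\gamma_1^2)u .
\]
This must be a multiple of $r_4$, so all $\gamma_i$ vanish. Now each $r_j'-r_j$ lies in the span of $1$ and $u$, and also in the span of $r_4,ur_4,r_5,r_6$. These spans meet only in zero. So $r_j'=r_j$ for $j=4,5,6$, which gives $F'=F$. \qed

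\begin{example}
For $d=2$ and $a=1$, the weights
\[
w=(0,3,5,6,9,10,12,15)\quad\text{and}\quad w'=(1,2,4,7,8,11,13,14)
\]
give the same multiset $\{w_\lambda\}$. The two spaces $\wGr(2,8)$ lie in the same weighted projective space, but they are not homeomorphic.
\end{example}

\begin{thebibliography}{BFNR}
\bibitem[AM]{AM} H. Abe and T. Matsumura, \emph{Equivariant cohomology of weighted Grassmannians and weighted Schubert classes}, Int. Math. Res. Not. (2015); arXiv:1207.2216.
\bibitem[ANQ]{ANQ} H. Azam, S. Nazir and M. I. Qureshi, \emph{The equivariant cohomology of weighted flag orbifolds}, arXiv:1711.03375.
\bibitem[BFNR]{BFNR} A. Bahri, M. Franz, D. Notbohm and N. Ray, \emph{The classification of weighted projective spaces}, Fund. Math. 220 (2013); arXiv:1108.1938.
\bibitem[BFR]{BFR} A. Bahri, M. Franz and N. Ray, \emph{The equivariant cohomology ring of weighted projective space}, Math. Proc. Cambridge Philos. Soc. 146 (2009).
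\bibitem[BNSS]{BNSS} A. Bahri, D. Notbohm, S. Sarkar and J. Song, \emph{On integral cohomology of certain orbifolds}, arXiv:1711.01748.
\bibitem[Br]{Br} K. Brahma, \emph{Integral cohomology rings of weighted Grassmann orbifolds and rigidity properties}, arXiv:2307.01153.
\bibitem[BS]{BS} K. Brahma and S. Sarkar, \emph{Integral generalized equivariant cohomologies of weighted Grassmann orbifolds}, Algebr. Geom. Topol. 24 (2024), 2209--2244.
\bibitem[CR]{CR} A. Corti and M. Reid, \emph{Weighted Grassmannians}, in Algebraic Geometry, de Gruyter, Berlin, 2002.
\bibitem[DKS]{DKS} A. Darby, S. Kuroki and J. Song, \emph{Equivariant cohomology of torus orbifolds}, arXiv:1809.03678.
\bibitem[Dw]{Dw} W. G. Dwyer, \emph{Homology decompositions for classifying spaces of finite groups}, Topology 36 (1997).
\bibitem[GFS]{GFS} B. Gordon, A. S. Fraenkel and E. G. Straus, \emph{On the determination of sets by the sets of sums of a certain order}, Pacific J. Math. 12 (1962).
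\bibitem[GL]{GL} W. Graham and S. J. Larson, \emph{Positivity in weighted flag varieties}, arXiv:2412.20863.
\bibitem[HM]{HM} T. Holm and T. Matsumura, \emph{Equivariant cohomology for Hamiltonian torus actions on symplectic orbifolds}, arXiv:1008.3315.
\bibitem[Il]{Il} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983).
\bibitem[Ka]{Ka} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. 206 (1973).
\bibitem[No]{No} S. P. Novikov, \emph{Topological invariance of rational Pontrjagin classes}, Dokl. Akad. Nauk SSSR 163 (1965).
\bibitem[SS]{SS} J. L. Selfridge and E. G. Straus, \emph{On the determination of numbers by their sums of a fixed order}, Pacific J. Math. 8 (1958).
\bibitem[St]{St} J. H. M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.
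\end{thebibliography}

\end{document}
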